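\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\cost}{cost}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\title{Minimal growth rates for generating sets of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

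\begin{document}

\begin{abstract}
We determine the least exponential growth rate of the free group of rank $d$ over generating sets with $n$ elements, for all $n \geq d \geq 2$, and show that the minimising set is unique up to automorphisms and inversions. In rank two the minimum is $1+2\sqrt{n-1}$. This solves a problem of Fujiwara and Sela. The same bound holds for every left-orderable group whose first $\ell^2$-Betti number exceeds $d-2$. The proof orders the vertices of the Cayley graph and counts the components lying below each vertex. Using a random order, we also obtain a lower bound for the growth rate of an arbitrary finitely generated infinite group in terms of its cost and the number of generators. As an application of the bound for free groups, we show that the set of growth rates of a free group of rank at least four is not closed.
\end{abstract}

\maketitle

\section{Introduction}
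The growth rate of a group depends on the choice of generators. Let $S$ be a finite generating set of a group $G$, and let $B = \{1\} \cup S \cup S^{-1}$. The \emph{growth rate} of $(G,S)$ is
\[
  e(G,S) = \lim_{r \to \infty} \abs{B^r}^{1/r},
\]
and $\xi(G)$ denotes the set of these numbers as $S$ varies. We call $S$ \emph{reduced} if $S \cap S^{-1} = \varnothing$. In a torsion-free group, every generating set can be made reduced without changing $B$. Two basic problems are:
\begin{enumerate}
  \item Given $n$, find the least growth rate of $G$ over reduced generating sets with $n$ elements, and find the sets that attain it.
  \item Bound $e(G,S)$ from below in terms of the number of generators and invariants of $G$.
\end{enumerate}
Fujiwara and Sela \cite{FS} proved that $\xi(G)$ is well-ordered when $G$ is a non-elementary hyperbolic group, and posed (1) for the free group $F_2$ \cite[Problem 7.5]{FS}. For $n=2$ the answer is $3$. Fujiwara, Kim, and Tanaka \cite{FKT} showed that for $n=3$ it is $1+2\sqrt2$, and asked for the answer when $n \geq 4$ \cite[Question 7.4]{FKT}. We solve (1) for every $n$ and for free groups of every finite rank $d \geq 2$. We also give a bound as in (2) that holds for all finitely generated infinite groups.

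Let $a_1, \dots, a_d$ be a basis of $F_d$. For $n \geq d \geq 2$, define
\[
  S_{d,n} = \{a_1, a_1^2, \dots, a_1^{n-d+1}, a_2, \dots, a_d\}, \qquad
  \lambda_{d,n} = d-1+\sqrt{d^2+4(d-1)(n-d)}.
\]
A pair $(G,S)$ is \emph{$(d,n)$-standard} if some isomorphism $G \to F_d$ maps $S \cup S^{-1}$ onto $S_{d,n} \cup S_{d,n}^{-1}$.

\begin{theoremx}\label{thm:free}
Let $n \geq d \geq 2$, and let $S$ be a reduced generating set of $F_d$ with $n$ elements. Then $e(F_d,S) \geq \lambda_{d,n}$, with equality if and only if $(F_d,S)$ is $(d,n)$-standard. In particular, the least growth rate of $F_2$ on $n$ generators is $1+2\sqrt{n-1}$.
\end{theoremx}

Write $\beta(G)$ for the first $\ell^2$-Betti number of $G$. Free groups are left-orderable \cite{DNR}, and $\beta(F_d) = d-1$ \cite{Luck}. Theorem \ref{thm:free} is therefore a special case of the next result, which occupies Sections \ref{sec:inequality} and \ref{sec:extremal}.

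\begin{theoremx}\label{thm:ordered}
Let $d \geq 2$ be an integer, let $G$ be a left-orderable group with $\beta(G) > d-2$, and let $S$ be a reduced generating set of $G$ with $n$ elements. Then $n \geq d$, and one of the following holds:
\begin{enumerate}
  \item $(G,S)$ is $(d,n)$-standard, and $e(G,S) = \lambda_{d,n}$.
  \item $e(G,S) > \lambda_{d,n}$, and for each $r \geq 2$ the ball of radius $r$ in $(G,S)$ is strictly larger than the ball of radius $r$ in $(F_d, S_{d,n})$.
\end{enumerate}
\end{theoremx}

In Section \ref{sec:random} we replace the left order by a random order. This removes every hypothesis on the group other than infiniteness, and lets us use its cost in place of $\beta(G)+1$.

\begin{theoremx}\label{thm:general}
Let $S$ be a finite generating set of an infinite group $G$, and let $\lambda = e(G,S)$. Then
\[
  (\lambda-1)(\lambda+2) \;\geq\; 2(\cost(G)-1)\abs{B} \;\geq\; 2\beta(G)\abs{B}.
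\]
\end{theoremx}

Both inequalities are equalities for a basis of a free group. For $(F_d, S_{d,n})$ with $d$ fixed, the ratio of the outer terms tends to $1$ as $n \to \infty$.

Fujiwara, Kim, and Tanaka leave open whether $2d+1 \in \xi(F_d)$ for $d>2$, and they expect that $\xi(F_d)$ is not closed \cite[Section 7]{FKT}. In Section \ref{sec:spectrum} we deduce from Theorem \ref{thm:free}:

\begin{theoremx}\label{thm:closed}
Let $d \geq 2$. Then $2d+1 \in \xi(F_d)$ if and only if $d \leq 3$. If $d \geq 4$, then $\xi(F_d)$ is not closed in $\R$.
\end{theoremx}

\subsection{Related work}
The closest work is \cite{FKT}, which determines the second and third smallest elements of $\xi(F_d)$ and the sets attaining them. This includes the case $n = d+1$ of Theorem \ref{thm:free}; the authors report that Nyberg-Brodda found the value $\lambda_{2,3}$ independently. Their proof combines growth series of free products with an expansion estimate for generating sets whose proper subsets generate freely.

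For large $n$, the order of magnitude of the minimum was known. Arzhantseva and Lysenok \cite{AL} showed that it tends to infinity. The product theorems of Safin \cite{Safin} for free groups, and of Delzant and Steenbock \cite{DS} for hyperbolic groups, lead to a lower bound $c\sqrt{n}$ for some $c>0$. These theorems also apply to sets that are not symmetric and do not generate. Safin uses the sets $S_{2,n}$ to show that his exponent is optimal.

The spanning forest argument of Lyons, Pichot, and Vassout \cite{LPV} gives $\abs{AB} \geq (1+2\beta(G))\abs{A}$ for finite $A \subseteq G$, and hence $e(G,S) \geq 1+2\beta(G)$; see also \cite[Chapter 10]{LP}. Theorem \ref{thm:general} strengthens the latter bound, because $\lambda+2 \leq \abs{B}$. No estimate of the form $\abs{AB} \geq c\abs{A}$ for all finite $A$ can prove Theorem \ref{thm:free} when $n>d$: for $S_{d,n}$ and $A = \{a_1, \dots, a_1^N\}$, the ratio $\abs{AB}/\abs{A}$ tends to $2d-1$. We instead compare the three numbers $\abs{A}$, $\abs{AB}$, and $\abs{AB^2}$.

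Several of our tools adapt known ones. The nested sets in Section \ref{sec:branches} are those of the join tree in computational topology \cite{CSA}. The orthogonality argument in Proposition \ref{prop:betti} follows an idea of Linnell \cite{Linnell}. The random graph in Section \ref{sec:random} is a version of the free minimal spanning forest, and Lemma \ref{lem:cost} is analogous to a result of Lyons, Peres, and Schramm \cite{LPS} on that forest.

\section{Branches}\label{sec:branches}
These conventions apply throughout:
\begin{itemize}
  \item $G$ is an infinite group with finite generating set $S$, and $B = \{1\} \cup S \cup S^{-1}$.
  \item $X$ is the simple graph on $G$ in which $g$ and $h$ are adjacent if $g^{-1}h \in B \setminus \{1\}$. A subset of $G$ is identified with the subgraph that it induces.
  \item The \emph{boundary} of $C \subseteq G$ is $\partial C = CB \setminus C$.
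  \item $<$ is a total order on $G$. It is not assumed to be invariant unless we say so.
  \item $G_{<g} = \{h \in G : h<g\}$, and $G_{\leq g}$ and $G_{>g}$ are defined likewise. A \emph{lower neighbour} of $g$ is a neighbour of $g$ in $G_{<g}$.
\end{itemize}

\begin{definition}
A \emph{branch} at $g \in G$ is a connected component of $G_{<g}$ that contains a neighbour of $g$. We write $D(g)$ for the component of $G_{\leq g}$ containing $g$.
\end{definition}

Thus $D(g)$ is the disjoint union of $\{g\}$ and the branches at $g$. These sets are nested, as in Figure \ref{fig:branches}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8, v/.style={circle, fill, inner sep=1.6pt}]
  \node[v, label=above:$g$] (g) at (0,3.2) {};
  \node[v, label=left:$h$] (h) at (-2,2) {};
  \node[v] (q1) at (-3,0.9) {};
  \node[v] (q2) at (-2.2,0.4) {};
  \node[v] (q3) at (-0.9,0.7) {};
  \node[v] (r1) at (1.5,1.7) {};
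  \node[v] (r2) at (2.5,1.1) {};
  \draw[thick] (g)--(h)--(q1)--(q2)--(h)--(q3)--(g);
  \draw[thick] (g)--(r1)--(r2);
  \draw[dashed, rounded corners] (-4.4,-0.3) rectangle (-0.3,2.5);
  \draw[dashed, rounded corners] (-3.4,0.05) rectangle (-1.8,1.25);
  \draw[dashed, rounded corners] (1,0.6) rectangle (3,2.1);
  \node at (-4.8,2.1) {$P$};
  \node at (-3.8,0.6) {$Q$};
\end{tikzpicture}
\caption{A branch $P$ at $g$ containing a branch $Q$ at $h$; height represents the order}
\label{fig:branches}
\end{figure}

\begin{lemma}\label{lem:nested}
Let $h<g$, and let $P$ be a branch at $g$. If $P$ meets $D(h)$, then $D(h) \subseteq P$.
\end{lemma}
\begin{proof}
The set $D(h)$ is a connected subset of $G_{<g}$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $C \subseteq G$ be finite and non-empty. Consider the pairs $(g,P)$ in which $g \in C$ and $P$ is a branch at $g$ meeting $C$. The map $(g,P) \mapsto \max(P \cap C)$ is an injection from these pairs to $C \setminus \{\max C\}$.
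\end{lemma}
\begin{proof}
The image of $(g,P)$ is less than $g$, so it is not $\max C$. Distinct branches at one vertex are disjoint. Finally, suppose that $(g,P)$ and $(h,Q)$ are such pairs, with $h<g$ and $P \cap Q \neq \varnothing$. Then $h \in P$ by Lemma \ref{lem:nested}, so $\max(P \cap C) \geq h > \max(Q \cap C)$.
\end{proof}

\begin{lemma}\label{lem:tree}
If for every $g \in G$ the lower neighbours of $g$ lie in distinct branches at $g$, then $X$ is a tree.
\end{lemma}
\begin{proof}
If $g$ is the largest vertex of a cycle, then its two neighbours on the cycle lie in the same branch at $g$.
\end{proof}

Recall that the $\ell^2$-cycles of $X$ form a Hilbert $G$-module, and that $\beta(G)$ is the von Neumann dimension of the orthogonal complement, in this module, of the finitely supported cycles; see \cite[Section 2]{LPV} and \cite{Luck}. If $G$ acts freely on the edges of $X$ with $n$ orbits, then the module of $\ell^2$-cycles has dimension $n-1$, as $G$ is infinite. In that case the closed span of the finitely supported cycles has dimension $n-1-\beta(G)$.

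\begin{proposition}\label{prop:betti}
If $<$ is left-invariant, then there are at least $\beta(G)+1$ branches at each vertex.
\end{proposition}
\begin{proof}
The group $G$ is torsion-free, so it acts freely on the edges of $X$, with $n = (\abs{B}-1)/2$ orbits. The vertex $1$ has $n$ lower neighbours. Let $k$ be the number of branches at $1$, and hence at every vertex. Orient each edge towards its larger end. For $\Omega \subseteq G$, let $Z(\Omega)$ be the closed span of the finitely supported cycles in $\Omega$. Define
\[
  W = Z(G_{\leq 1}) \ominus Z(G_{<1}).
\]
Let $\pi$ be restriction to the $n$ edges joining $1$ to its lower neighbours. If two lower neighbours lie in the same branch, then some cycle in $G_{\leq 1}$ restricts to the difference of the two corresponding edges. Hence $\pi(Z(G_{\leq 1}))$ has dimension at least $n-k$. Since $\pi$ vanishes on $Z(G_{<1})$, the space $W$ contains orthonormal vectors $w_1, \dots, w_{n-k}$.

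If $h<g$, then $hW \subseteq Z(G_{<g})$, while $gW$ is orthogonal to $Z(G_{<g})$. The vectors $gw_i$ are therefore orthonormal, and $Z(G)$ contains a copy of $\ell^2(G)^{n-k}$. Thus $n-k \leq n-1-\beta(G)$.
\end{proof}

We pass from balls to growth rates with the following standard observation.

\begin{lemma}\label{lem:recurrence}
Let $\lambda = e(G,S)$ and $c_0, \dots, c_j \in \R$. If $\sum_i c_i \abs{B^{r+i}} \geq 0$ for all $r \geq 0$, then $\sum_i c_i \lambda^i \geq 0$.
\end{lemma}
\begin{proof}
The series $f(x) = \sum_r \abs{B^r}x^r$ converges for $0<x<1/\lambda$. Submultiplicativity gives $\abs{B^r} \geq \lambda^r$, so $f(x) \to \infty$ as $x \to 1/\lambda$. Multiplying the hypothesis by $x^r$ and summing shows that $f(x)\sum_i c_i x^{-i}$ is bounded below as $x \to 1/\lambda$. Now divide by $f(x)$.
\end{proof}

\section{The growth inequality}\label{sec:inequality}
In this section and the next, $G$, $S$, $d$, and $n$ are as in Theorem \ref{thm:ordered}, and $<$ is left-invariant. After inverting some generators, we assume that $s<1$ for all $s \in S$. The lower neighbours of $g$ are then the elements of $gS$.

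By Proposition \ref{prop:betti} there are at least $d$ branches at $1$. Hence $n \geq d$, and we may fix a partition $\K$ of $S$ into exactly $d$ non-empty \emph{blocks} such that elements of the same branch at $1$ belong to the same block. For $K \in \K$, let $P_K$ be the union of the branches at $1$ that meet $K$, and fix an element $s_K \in K$. The sets $P_K$ are pairwise disjoint. Put
\[
  m = n-d+1, \qquad \mu = 1+2(d-1)(2m-1).
\]
Every block has at most $m$ elements, and $\lambda_{d,n}$ is the positive root of $x^2-2(d-1)x-\mu$.

\begin{definition}
Let $C \subseteq G$ be finite, let $g \in C$, and let $K \in \K$. The pair $(g,K)$ is \emph{occupied} in $C$ if $gP_K$ meets $C$, and is \emph{vacant} in $C$ otherwise. Let $o_K(C)$ be the number of $g \in C$ for which $(g,K)$ is occupied in $C$. Let $R(C)$ be the union of the sets $gK$ over all pairs $(g,K)$ that are vacant in $C$.
\end{definition}

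The reverse of $<$ is also left-invariant. Each construction therefore has a counterpart for the reverse order, with $S^{-1}$ in place of $S$, which we mark with a prime. In particular, we fix a partition $\K'$ of $S^{-1}$ into $d$ blocks, and obtain sets $R'(C)$.

\begin{lemma}\label{lem:vacant}
Let $C \subseteq G$ be finite.
\begin{enumerate}
  \item If $(g,K)$ is vacant in $C$ and $z \in gK$, then $z \in \partial C$, and $g$ is the least neighbour of $z$ in $C$.
  \item $\abs{R(C)} = \sum_{K \in \K} \abs{K}\,(\abs{C}-o_K(C))$.
  \item If $z \in R(C)$, then all neighbours of $z$ in $C$ are greater than $z$. If $z \in R'(C)$, then they are all less than $z$. Hence $R(C)$ and $R'(C)$ are disjoint subsets of $\partial C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The branch at $g$ containing $z$ is disjoint from $C$, and it contains every neighbour of $z$ that is less than $g$. This proves (1). By (1), the vertex $z$ determines the vacant pair $(g,K)$, which gives (2). Since $z<g$, part (3) follows from (1) and its counterpart for the reverse order.
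\end{proof}

The next definition records the losses in our count. They are needed only for the case of equality.

\begin{definition}\label{def:defect}
Let $A \subseteq G$ be finite and non-empty, and let $C = AB$.
\begin{itemize}
  \item A vertex is \emph{missed} if it lies in $\partial A \setminus (R(A) \cup R'(A))$ or in $\partial C \setminus (R(C) \cup R'(C))$.
  \item A vertex of $C \setminus \{\max C\}$ is \emph{unmatched} if it is not equal to $\max(gP_K \cap C)$ for any pair $(g,K)$ occupied in $C$.
  \item A pair $(g,K)$ occupied in $C$ is \emph{extra} if $g \notin A$ and $gs_K \notin A$.
\end{itemize}
A \emph{defect} of $A$ is a vertex $g$ that is missed, is unmatched, or occurs in an extra pair $(g,K)$ with $\abs{K}<m$. Let $\delta(A)$ be the number of defects of $A$, and let $\delta'(A)$ be the corresponding number for the reverse order.
\end{definition}

\begin{lemma}\label{lem:occupied}
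Let $A$ and $C$ be as in Definition \ref{def:defect}. If $x_K$ is the number of extra pairs with second entry $K$, then
\[
  o_K(A)+o_K(C) \geq 2\abs{A}+x_K.
\]
\end{lemma}
\begin{proof}
If $g \in A \cup As_K^{-1}$, then $g$ and $gs_K$ both lie in $C$, so $(g,K)$ is occupied in $C$ and is not extra. If $g \in A \cap As_K^{-1}$, then $(g,K)$ is occupied in $A$. The sizes of this union and this intersection sum to $2\abs{A}$.
\end{proof}

\begin{proposition}\label{prop:main}
For every finite non-empty $A \subseteq G$,
\[
  \abs{AB^2} \geq 2(d-1)\abs{AB}+\mu\abs{A}+4m+\max\{\delta(A),\delta'(A)\}.
\]
\end{proposition}
\begin{proof}
Let $C = AB$, $M = \abs{A}+\abs{C}$, and $t_K = o_K(A)+o_K(C)$. Let $u$ be the number of unmatched vertices. Since the sets $P_K$ are disjoint unions of branches, Lemma \ref{lem:count} shows that $(g,K) \mapsto \max(gP_K \cap C)$ is injective on the pairs occupied in $C$. Thus $\sum_K o_K(C) = \abs{C}-1-u$. In the same way,
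\begin{equation}\label{eq:occupied}
  \sum_K o_K(A) \leq \abs{A}-1.
\end{equation}
Hence $\sum_K t_K \leq M-2-u$. The numbers $m-\abs{K}$ are non-negative and sum to $dm-n = (d-1)(m-1)$. Lemmas \ref{lem:vacant} (2) and \ref{lem:occupied} now give
\begin{align*}
  \abs{R(A)}+\abs{R(C)}
  &= nM-m\sum_K t_K+\sum_K (m-\abs{K})\,t_K \\
  &\geq (d-1)M+2(d-1)(m-1)\abs{A}+2m+\varepsilon \\
  &= (d-1)\abs{C}+(d-1)(2m-1)\abs{A}+2m+\varepsilon,
\end{align*}
where $\varepsilon = mu+\sum_K (m-\abs{K})x_K$. The same estimate holds for $\abs{R'(A)}+\abs{R'(C)}$, with a term $\varepsilon' \geq 0$.

The set $AB^2 \setminus A$ is the disjoint union of $\partial A$ and $\partial C$. If $v$ is the number of missed vertices, then by Lemma \ref{lem:vacant} (3),
\[
  \abs{AB^2}-\abs{A} = \abs{R(A)}+\abs{R(C)}+\abs{R'(A)}+\abs{R'(C)}+v.
\]
The result follows, since $v+\varepsilon \geq \delta(A)$ and $v+\varepsilon' \geq \delta'(A)$.
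\end{proof}

\begin{lemma}\label{lem:standard}
Let $b_r$ be the size of the ball of radius $r$ in $(F_d,S_{d,n})$. Then $b_0 = 1$, $b_1 = 2n+1$, and
\[
  b_{r+2} = 2(d-1)b_{r+1}+\mu b_r+4m \qquad (r \geq 0).
\]
Moreover, $e(F_d,S_{d,n}) = \lambda_{d,n}$.
\end{lemma}
\begin{proof}
The spherical growth series of $\Z$ with generators $1, \dots, j$ is $(1+(2j-1)x)/(1-x)$. Let $f$ be the spherical growth series of $(F_d,S_{d,n})$. The series $1-1/f$ is additive under free products \cite[Chapter VI]{dlH}, so
\[
  \frac{1}{f(x)} = 1-\frac{2mx}{1+(2m-1)x}-\frac{2(d-1)x}{1+x}
  = \frac{1-2(d-1)x-\mu x^2}{(1+x)(1+(2m-1)x)}.
\]
The radius of convergence of $f$ is therefore $1/\lambda_{d,n}$. Also,
\[
  \bigl(1-2(d-1)x-\mu x^2\bigr)\sum_r b_r x^r = \frac{(1+x)(1+(2m-1)x)}{1-x},
\]
and on the right the coefficient of $x^r$ is $4m$ for every $r \geq 2$.
\end{proof}

Applying Proposition \ref{prop:main} to $A = B^r$, we obtain $\abs{B^r} \geq b_r$ by induction. This already proves that $e(G,S) \geq \lambda_{d,n}$.

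\section{Extremal generating sets}\label{sec:extremal}
We now show that, unless $(G,S)$ is standard, the number of defects of a ball is at least a fixed proportion of its size, for one of the two orders. We look for defects below the following vertices.

\begin{definition}
Let $A \subseteq G$ be finite. A vertex $g \in A$ is a \emph{leaf} of $A$ if $D(g) \cap A = \{g\}$. The leaf is \emph{clean} if $D(g)$ contains no defect of $A$.
\end{definition}

\begin{lemma}\label{lem:leaves}\leavevmode
\begin{enumerate}
  \item If $g$ and $h$ are distinct leaves of $A$, then $D(g) \cap D(h) = \varnothing$.
  \item For each $r \geq 0$, the set $B^{r+1}$ has more than $(d-1)\abs{B^r}$ leaves.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h<g$ and $D(h)$ meets $D(g)$, then $h \in D(g)$ by Lemma \ref{lem:nested}. This proves (1). For (2), suppose that $A = B^{r+1}$ has $\ell$ leaves. Each vertex of $A$ that is not a leaf occurs in at least one pair occupied in $A$, and each vertex of $B^r$ occurs in $d$ such pairs. By \eqref{eq:occupied}, $\abs{A}-\ell+(d-1)\abs{B^r} \leq \abs{A}-1$.
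\end{proof}

\begin{lemma}\label{lem:clean}
Suppose that $m \geq 2$ and that $1$ is a clean leaf of $A$. Let $C = AB$.
\begin{enumerate}
  \item $C \cap D(1) = \{1\} \cup S$.
  \item One block $K \in \K$ has $m$ elements, and all other blocks are singletons. The pair $(p,K)$ is occupied in $C$ for every $p \in K \setminus \{\min K\}$.
  \item Let $p \in K \setminus \{\min K\}$ and $t \in K$. Then $pt = qs$ for some $q \in K \cup \{1\}$ and $s \in S \setminus \{t\}$ such that $s^{-1}$ and $t^{-1}$ lie in the same block of $\K'$. If $q \neq 1$, then $(q,L)$ is vacant in $C$, where $L$ is the block containing $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $D = D(1)$. Clearly $\{1\} \cup S \subseteq C \cap D$. Let $z \in C \cap D$ with $z \neq 1$. Then $z \in \partial A$, and $z$ is not missed. The lower neighbours of $z$ lie in $D \setminus \{1\}$, which is disjoint from $A$, so $z \notin R'(A)$. Hence $z \in hL$ for some pair $(h,L)$ vacant in $A$. If $h>1$, then the branch at $h$ containing $z$ contains $1$ by Lemma \ref{lem:nested}, contrary to vacancy. So $h \leq 1$. As $h$ is adjacent to $z$, it lies in $D \cap A = \{1\}$. Thus $z \in S$, proving (1).

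Let $y \in S$. Since $y<1$ and $y$ is not a defect, $y = \max(pP_L \cap C)$ for some pair $(p,L)$ occupied in $C$. If $p>1$, then $1 \in pP_L$ by Lemma \ref{lem:nested}, contradicting the maximality of $y$. If $p<1$, then the branch at $1$ containing $y$ meets $D(p)$, so it contains $p$; in this case $p \in S$ by (1). The $n$ elements $y$ give distinct pairs $(p,L)$, and at most $d$ of these have $p=1$. At least $n-d = m-1$ of them therefore have $p \in S$.

Consider one of the latter pairs. Both $p$ and $ps_L$ lie in $D \setminus \{1\}$, so the pair is extra. Since $p$ is not a defect, $\abs{L} = m$. The other $d-1$ blocks have $n-m = d-1$ elements in total, so they are singletons, and $L$ is the unique block $K$ of size $m$. Moreover, $y$ and $p$ are distinct elements of $S$ in the same branch at $1$, so both lie in $K$. As $y<p$, we have $p \in K \setminus \{\min K\}$. This set has $m-1$ elements, so each of them occurs. This proves (2).

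For (3), let $z = pt$. It is a lower neighbour of $p$, so $z$ and $p$ lie in the same branch at $1$. If $z \in C$, then $z \in S$ by (1), and we take $q=1$ and $s=z$. Otherwise $z \in \partial C$, and $z$ is not missed. Since $z$ has the greater neighbour $p \in C$, Lemma \ref{lem:vacant} (3) shows that $z \notin R'(C)$. Hence $z = qs$, where $s \in L$ and $(q,L)$ is vacant in $C$. By Lemma \ref{lem:vacant} (1), $q \leq p$. If $q=p$, then $s=t$ and $L=K$, contradicting (2). So $q<p$. Being adjacent to $z$, the vertex $q$ lies in the same branch at $1$ as $p$. By (1) it lies in $S$, and hence in $K$.

In both cases $q \neq p$, so $s \neq t$. The vertices $zs^{-1} = q$ and $zt^{-1} = p$ lie in the connected subset $\{q,1,p\}$ of $G_{>z}$. Multiplying on the left by $z^{-1}$, we find that $s^{-1}$ and $t^{-1}$ lie in the same branch at $1$ for the reverse order. They therefore lie in the same block of $\K'$.
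\end{proof}

The next lemma is an instance of the theorem of Brailovsky and Freiman on small product sets \cite{BF}. The order allows a short direct proof.

\begin{lemma}\label{lem:progression}
Let $Y = \{y_0, \dots, y_m\} \subseteq G$, where $1 = y_0 > y_1 > \dots > y_m$. If $Y^2 \subseteq Y \cup y_mY$, then $y_i = y_1^i$ for all $i$.
\end{lemma}
\begin{proof}
List $Y \cup y_mY$ as $z_0 > \dots > z_{2m}$, so that $z_i = y_i$ and $z_{m+i} = y_my_i$ for $0 \leq i \leq m$. For each $i$, the sequence $y_iy_0 > \dots > y_iy_m$ is a subsequence of this list starting at $z_i$. It ends at some $z_{j(i)}$ with $j(i) \geq i+m$. The numbers $j(0), \dots, j(m)$ are distinct and at most $2m$, so $j(i) = i+m$ by downward induction. Each subsequence thus consists of consecutive terms. In particular, $y_iy_1 = y_{i+1}$ for $i<m$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $m=1$, or that for each of the two orders some finite set has a clean leaf. Then $(G,S)$ is $(d,n)$-standard.
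\end{proposition}
\begin{proof}
We first find a subset $K = \{a, a^2, \dots, a^m\}$ of $S$. This is trivial if $m=1$, so let $m \geq 2$. All our definitions are invariant under left translation, so Lemma \ref{lem:clean} applies to both orders. Let $K \in \K$ and $K' \in \K'$ be the unique blocks that are not singletons. By Lemma \ref{lem:clean} (3), $t^{-1} \in K'$ for every $t \in K$. Both blocks have $m$ elements, so $K' = K^{-1}$.

It follows that the element $s$ in Lemma \ref{lem:clean} (3) always lies in $K$. If $q \neq 1$, then $(q,K)$ is vacant, so $q = \min K$ by Lemma \ref{lem:clean} (2). Hence $Y = K \cup \{1\}$ satisfies $Y^2 \subseteq Y \cup (\min K)Y$, and $K$ has the required form by Lemma \ref{lem:progression}.

Now $S_0 = (S \setminus K) \cup \{a\}$ is a reduced generating set with $d$ elements. In its Cayley graph each vertex has $d$ lower neighbours and, by Proposition \ref{prop:betti}, at least $d$ branches. By Lemma \ref{lem:tree} this graph is a tree. Thus $S_0$ is a free basis of $G$.
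\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
We have seen that $n \geq d$, and Lemma \ref{lem:standard} covers the standard case. Suppose that $(G,S)$ is not $(d,n)$-standard. By Proposition \ref{prop:rigid}, after reversing the order and inverting $S$ if necessary, no finite set has a clean leaf. By Lemma \ref{lem:leaves} (1), $\delta(A)$ is then at least the number of leaves of $A$.

The set $\{1\}$ has one leaf, so Proposition \ref{prop:main} and Lemma \ref{lem:standard} give $\abs{B^2} > b_2$. By induction they give $\abs{B^r} > b_r$ for all $r \geq 2$. Taking $A = B^{r+1}$ and using Lemma \ref{lem:leaves} (2), we also obtain
\[
  \abs{B^{r+3}} \geq 2(d-1)\abs{B^{r+2}}+\mu\abs{B^{r+1}}+(d-1)\abs{B^r} \qquad (r \geq 0).
\]
By Lemma \ref{lem:recurrence}, $\lambda = e(G,S)$ satisfies $\lambda^2-2(d-1)\lambda-\mu \geq (d-1)/\lambda > 0$. Therefore $\lambda > \lambda_{d,n}$.
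\end{proof}

\begin{remark}
We do not know whether the bound $e(G,S) \geq \lambda_{d,n}$ holds for all torsion-free groups with $\beta(G) \geq d-1$.
\end{remark}

\section{Random orders}\label{sec:random}
Let $G$ now be any infinite group with finite generating set $S$. Give the vertices of $X$ independent labels $\omega(g)$, uniform in $[0,1]$. Almost surely the labels are distinct, and we order $G$ by them. Let $\kappa$ be the expected number of branches at $1$.

We need two facts about cost. First, if $Y$ is a connected spanning subgraph of $X$ that depends measurably and equivariantly on $\omega$, then
\begin{equation}\label{eq:cost}
  \cost(G) \leq \tfrac12\,\E \deg_Y(1).
\end{equation}
This follows from the definition of cost \cite{Gab00}, since $Y$ is a graphing of the essentially free action of $G$ on $[0,1]^G$. Second, $\beta(G) \leq \cost(G)-1$ by a theorem of Gaboriau \cite{Gab02}.

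We also use the simplest case of the mass transport principle. Suppose that each vertex chooses some edges to its lower neighbours by a measurable equivariant rule. The probability that a neighbour $s$ of $1$ chooses $\{s,1\}$ equals the probability that $1$ chooses $\{1,s^{-1}\}$. So the expected degree of a vertex in the graph of chosen edges is twice the expected number of edges that it chooses.

\begin{definition}
For each $g \in G$ and each branch $P$ at $g$, the edge from $g$ to its least neighbour in $P$ is \emph{selected}. If $\min(gB) \neq g$, then the branch at $g$ containing $\min(gB)$ is \emph{principal}. A selected edge is \emph{secondary} if its branch is not principal.
\end{definition}

\begin{lemma}\label{lem:cost}
We have $\cost(G) \leq \kappa \leq (\abs{B}-1)/2$. If $\kappa = (\abs{B}-1)/2$, then $X$ is a tree.
\end{lemma}
\begin{proof}
The expected number of lower neighbours of a vertex is $(\abs{B}-1)/2$. This gives the upper bound, and the last statement follows from Lemma \ref{lem:tree}.

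Fix $\theta>0$. Let $\{g,z\}$ be an edge that is not selected, with $z<g$, and let $z_0$ be the least neighbour of $g$ in the branch containing $z$. Call the edge \emph{bad} if no path from $z$ to $z_0$ has all its labels at most $\omega(g)-\theta$. Let $Y_\theta$ consist of the selected edges and the bad edges.

If $\{g,z\}$ is not in $Y_\theta$, then its ends are joined by the selected edge $\{g,z_0\}$ together with edges whose labels are at most $\omega(g)-\theta$. By induction on $j$, the ends of every edge with both labels at most $j\theta$ are joined in $Y_\theta$. So $Y_\theta$ is connected.

The vertices $z$ and $z_0$ are joined by a finite path in $G_{<g}$. The probability that a given edge is bad therefore tends to $0$ with $\theta$. Hence $\E\deg_{Y_\theta}(1) \to 2\kappa$, and \eqref{eq:cost} gives $\cost(G) \leq \kappa$.
\end{proof}

For finite $C \subseteq G$, let $\eta(C)$ be the number of $g \in C$ that do not have a principal branch meeting $C$.

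\begin{lemma}\label{lem:eta}
For every fixed finite $C \subseteq G$, we have $\E\,\eta(C) \leq \abs{CB}/\abs{B}$.
\end{lemma}
\begin{proof}
For $z \in CB$, let $N_z$ be the number of vertices $g$ counted by $\eta(C)$ that satisfy $\min(gB) = z$. It suffices to show that $\E N_z \leq 1/\abs{B}$.

If $z \in C$, then the only possibility is $g=z$, and $\min(zB) = z$ has probability $1/\abs{B}$. Suppose that $z \notin C$, and let $V = zB \cap C$. If $g$ is counted by $N_z$, then $g \in V$. Any smaller element of $V$ would be adjacent to $z$, and so would lie in the principal branch at $g$. Hence
\[
  g = \min V \quad\text{and}\quad z = \min(gB \cup V).
\]
Since $z \notin V$, conditioning on the second event leaves the order on $V$ uniform. The two events therefore hold together with probability
\[
  \frac{1}{\abs{V}\,\abs{gB \cup V}} \leq \frac{1}{\abs{V}\,\abs{B}}.
\]
Summing over $g \in V$ completes the proof.
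\end{proof}

\begin{proposition}\label{prop:random}
For every finite non-empty $A \subseteq G$,
\[
  \abs{AB^2}+\abs{AB} \geq \bigl(2(\kappa-1)\abs{B}+2\bigr)\abs{A}+2\abs{B}.
\]
\end{proposition}
\begin{proof}
For finite non-empty $C$, let $\sigma(C)$ be the number of secondary edges with both ends in $C$. These edges give distinct pairs $(g,P)$ as in Lemma \ref{lem:count} in which $P$ is not principal. There are $\abs{C}-\eta(C)$ further pairs in which $P$ is principal. Hence $\sigma(C) \leq \eta(C)-1$.

A vertex has a principal branch with probability $1-1/\abs{B}$. Its expected degree in the graph of secondary edges is therefore $2(\kappa-1+1/\abs{B})$. The sum of these degrees over $A$ is at most $\sigma(A)+\sigma(AB)$, because every edge meeting $A$ has both ends in $AB$. Taking expectations and applying Lemma \ref{lem:eta},
\[
  2\Bigl(\kappa-1+\frac{1}{\abs{B}}\Bigr)\abs{A} \leq \frac{\abs{AB}+\abs{AB^2}}{\abs{B}}-2. \qedhere
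\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Proposition \ref{prop:random} to $A = B^r$. By Lemma \ref{lem:recurrence}, $\lambda^2+\lambda-2 \geq 2(\kappa-1)\abs{B}$. By Lemma \ref{lem:cost}, $\kappa \geq \cost(G) \geq \beta(G)+1$.
\end{proof}

This also determines when the bound $1+2\beta(G)$ is best possible.

\begin{corollary}
Let $G$ be finitely generated with $\beta(G)>0$. Then $\inf \xi(G) = 1+2\beta(G)$ if and only if $G$ is a free product of copies of $\Z$ and $\Z/2\Z$.
\end{corollary}
\begin{proof}
Write $\beta = \beta(G)$, and choose generating sets whose growth rates $\lambda$ tend to $1+2\beta$. By Lemma \ref{lem:cost} and Theorem \ref{thm:general},
\[
  2\beta+3 \leq 2\kappa+1 \leq \abs{B} \leq \frac{(\lambda-1)(\lambda+2)}{2\beta}.
\]
The right side tends to $2\beta+3$. As $\abs{B}$ is an integer, eventually $\abs{B} = 2\beta+3 = 2\kappa+1$, and $X$ is a tree by Lemma \ref{lem:cost}. So $G$ is the free product of the distinct cyclic groups generated by the non-trivial elements of $S$, and each of these is infinite or has order two.

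Conversely, the usual Cayley graph of such a free product is a regular tree of some degree $k$. Its growth rate is $k-1$, and $\beta(G) = k/2-1$ \cite{Luck}. No generating set has growth rate less than $1+2\beta(G)$.
\end{proof}

\section{The set of growth rates of a free group}\label{sec:spectrum}
Table \ref{table:values} lists the first values of $\lambda_{d,n}$. When $d \geq 4$, the number $2d+1$ separates the growth rates on $d+1$ generators from those on $d+2$ or more. We first check that it is a limit of the former.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
\hline
$d$ & $n=d$ & $n=d+1$ & $n=d+2$ & $n=d+3$ & $n=d+4$ \\
\hline
2 & 3 & 3.828 & 4.464 & 5 & 5.472 \\
3 & 5 & 6.123 & 7 & 7.745 & 8.403 \\
4 & 7 & 8.292 & 9.325 & 10.211 & 11 \\
\hline
\end{tabular}
\medskip
\caption{The least growth rate $\lambda_{d,n}$ of $F_d$ on $n$ generators; integer entries are exact}
\label{table:values}
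\end{table}

\begin{lemma}\label{lem:limit}
Let $d \geq 2$. Every generating set of $F_d$ with $d+1$ elements has growth rate less than $2d+1$, and the supremum of these growth rates is $2d+1$.
\end{lemma}
\begin{proof}
Such a set is not a free basis, so some freely reduced word $\rho$ in it, of length $\ell \geq 1$, represents $1$. No geodesic word contains $\rho$. A non-empty reduced word has $(2d+1)^{\ell+1}$ reduced extensions by $\ell+1$ letters, and at least one of them ends in $\rho$. The growth rate is thus at most $((2d+1)^{\ell+1}-1)^{1/(\ell+1)} < 2d+1$.

For the supremum, write $a=a_1$ and $b=a_2$, fix $j \geq 2$, and let $N=2j$. Let $\phi \colon F_d * \langle t \rangle \to F_d$ fix $F_d$ and send $t$ to $b^Nab^N$. We claim that $\phi(w) \neq 1$ for every non-empty reduced word $w$ with no subword $b^{\pm N}$. Write
\[
  w = b^{i_0}x_1b^{i_1} \cdots x_kb^{i_k},
\]
where $\abs{i_l}<N$ and the $x_l$ are letters other than $b^{\pm1}$. The claim is clear if $k=0$. Otherwise, set $\epsilon_l = \pm1$ and $y_l = a^{\pm1}$ if $x_l = t^{\pm1}$, and set $\epsilon_l=0$ and $y_l=x_l$ if not. Then $\phi(w)$ consists of the letters $y_1, \dots, y_k$ and powers of $b$, and the exponent between $y_l$ and $y_{l+1}$ is $i_l+N(\epsilon_l+\epsilon_{l+1})$. If this vanishes, then $i_l=0$ and $\epsilon_{l+1}=-\epsilon_l$. Since $w$ is reduced, it follows that $\epsilon_l=\epsilon_{l+1}=0$ and $y_{l+1} \neq y_l^{-1}$. So no $y_l$ cancels, which proves the claim.

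If $u$ and $v$ are distinct reduced words with no subword $b^{\pm j}$, then the claim applies to the reduced form of $uv^{-1}$, so $\phi(u) \neq \phi(v)$. There are at least $(2d+1)^{(j-1)r}$ such words of length $jr$, as we may require every $j$-th letter to differ from $b^{\pm1}$. The set $\{a_1, \dots, a_d, b^Nab^N\}$ therefore has growth rate at least $(2d+1)^{1-1/j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Since $\lambda_{2,5}=5$ and $\lambda_{3,5}=7$, we have $2d+1 \in \xi(F_d)$ for $d \leq 3$. Let $d \geq 4$, and let $S$ be a reduced generating set of $F_d$ with $n$ elements. If $n=d$, then $e(F_d,S)=2d-1$. If $n=d+1$, then $e(F_d,S)<2d+1$ by Lemma \ref{lem:limit}. If $n \geq d+2$, then by Theorem \ref{thm:free},
\[
  e(F_d,S) \geq d-1+\sqrt{d^2+8(d-1)} = d-1+\sqrt{(d+2)^2+4(d-3)} > 2d+1.
\]
Hence $2d+1 \notin \xi(F_d)$. By Lemma \ref{lem:limit}, it lies in the closure of $\xi(F_d)$.
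\end{proof}

This argument does not decide whether $\xi(F_2)$ and $\xi(F_3)$ are closed.

\begin{thebibliography}{99}

\bibitem{AL}
G.~N. Arzhantseva and I.~G. Lysenok.
A lower bound on the growth of word hyperbolic groups.
\emph{J. London Math. Soc. (2)}, 73:109--125, 2006.

\bibitem{BF}
L.~V. Brailovsky and G.~A. Freiman.
On a product of finite subsets in a torsion-free group.
\emph{J. Algebra}, 130:462--476, 1990.

\bibitem{CSA}
H.~Carr, J.~Snoeyink, and U.~Axen.
Computing contour trees in all dimensions.
\emph{Comput. Geom.}, 24:75--94, 2003.

\bibitem{dlH}
P.~de~la Harpe.
\emph{Topics in Geometric Group Theory}.
University of Chicago Press, 2000.

\bibitem{DS}
T.~Delzant and M.~Steenbock.
Product set growth in groups and hyperbolic geometry.
\emph{J. Topol.}, 13:1183--1215, 2020.

\bibitem{DNR}
B.~Deroin, A.~Navas, and C.~Rivas.
\emph{Groups, Orders, and Dynamics}.
arXiv:1408.5805.

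\bibitem{FKT}
K.~Fujiwara, S.~Kim, and R.~Tanaka.
Small growth rates of free groups.
arXiv:2607.17444, 2026.

\bibitem{FS}
K.~Fujiwara and Z.~Sela.
The rates of growth in a hyperbolic group.
\emph{Invent. Math.}, 233:1427--1470, 2023.

\bibitem{Gab00}
D.~Gaboriau.
Co\^ut des relations d'\'equivalence et des groupes.
\emph{Invent. Math.}, 139:41--98, 2000.

\bibitem{Gab02}
D.~Gaboriau.
Invariants $\ell^2$ de relations d'\'equivalence et de groupes.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 95:93--150, 2002.

\bibitem{Linnell}
P.~A. Linnell.
Zero divisors and $L^2(G)$.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 315:49--53, 1992.

\bibitem{Luck}
W.~L\"uck.
\emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}.
Springer, 2002.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{LPS}
R.~Lyons, Y.~Peres, and O.~Schramm.
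Minimal spanning forests.
\emph{Ann. Probab.}, 34:1665--1692, 2006.

\bibitem{LPV}
R.~Lyons, M.~Pichot, and S.~Vassout.
Uniform non-amenability, cost, and the first $\ell^2$-Betti number.
\emph{Groups Geom. Dyn.}, 2:595--617, 2008.

\bibitem{Safin}
S.~R. Safin.
Powers of sets in free groups.
\emph{Sb. Math.}, 202:1661--1666, 2011.

\end{thebibliography}

\end{document}
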